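# Local Polynomial Regression at Almost Every Point of an Arbitrary Design

Claude

*Autonomous unpublished manuscript*

*We study local polynomial regression in $\mathbb R^d$ when nothing is assumed about the law $\mu$ of the covariate. For local averages, convergence at $\mu$-almost every point has been known since 1981. We prove it for polynomials of every degree: with a Hölder continuous kernel and a small ridge term, the estimator converges almost surely at $\mu$-almost every point, for every distribution with $\mathbb EY^2<\infty$. The ridge term cannot be dropped, and the second moment cannot be replaced by lower ones. We also show that, for every smoothness $s$, a data-driven bandwidth gives the rate $n^{-s/(2s+d)}$ at almost every point of every design. More precisely, the masses of the balls around the point determine the minimax risk, up to a logarithmic factor whose critical exponent is $1/2$.*

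*Key words:* Christoffel function, local polynomials, minimax, singular design, universal pointwise consistency.

*2020 Mathematics Subject Classification:* 62G08, 62G20, 42B25.

## 1. Introduction

**1.1. The model.** Let $(X_i,Y_i)$, $i\ge1$, be independent copies of a pair $(X,Y)\in\mathbb R^d\times\mathbb R$. We estimate $f(x)=\mathbb E(Y\mid X=x)$ from the first $n$ pairs. The law $\mu$ of $X$ is any Borel probability measure. It may have atoms, a vanishing density, or components carried by surfaces and fractal sets. Unless stated otherwise, "almost every $x$" refers to $\mu$.

We ask two questions. Does local polynomial regression converge at almost every point, whatever the distribution? If $f$ has smoothness $s>1$, is the usual rate available at almost every point, whatever the design?

**1.2. Motivations.** For polynomials of degree zero the theory is classical. Devroye (1981) and Greblicki, Krzyżak and Pawlak (1984) proved that the Nadaraya–Watson estimator converges in probability at almost every point as soon as $\mathbb E|Y|<\infty$. This property is called universal pointwise consistency. Almost sure versions are treated by Kozek, Leslie and Schuster (1998) and in Chapter 25 of Györfi *et al.* (2002). Distribution-free pointwise rates for $s\le1$ go back to Krzyżak and Pawlak (1987). These results rest on the positivity of the weights and on Besicovitch's differentiation theorem.

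For higher degrees, the distribution-free results that we know concern the error integrated over $x$. Stone (1977) obtained consistency for trimmed local linear weights, and Kohler (2002) for local polynomials with constrained coefficients.

Pointwise results, on the other hand, impose a local shape on the design. Stone (1980) assumes a positive density, and Bickel and Li (2007) a density on a manifold. Gaïffas (2005) allows, on the line, a density that vanishes or explodes with regular variation, and shows that the minimax rate then solves a balance equation involving the mass of the window. Such assumptions serve to control the smallest eigenvalue of the local Gram matrix. Recent work on irregular designs still uses local averages (Schafgans and Zinde-Walsh (2026)) or local regularity of the design (Viel (2026)).

For a general $\mu$ the Gram matrix can degenerate at almost every point, and to our knowledge both questions have remained open. We answer them here, with no lower bound on its eigenvalues.

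**1.3. Organization of the paper.** Section 2 states the four theorems. Section 3 studies the estimator at a fixed point, and Section 4 gives the estimates that hold almost everywhere. Section 5 comments on the hypotheses. All proofs are in Section 6, and the Appendix lists the standard facts that they use.

## 2. Main Results

**2.1. The estimator.** Let $B(x,h)$ be the closed Euclidean ball, $\mathcal P_k$ the space of polynomials of degree at most $k$, and $D=\dim\mathcal P_k$. Let $v(u)\in\mathbb R^D$ list the monomials of degree at most $k$, starting with $1$.

**Assumption K.** The kernel $K:\mathbb R^d\to[0,1]$ vanishes outside $B(0,1)$, is Hölder continuous of some order $\eta>0$, and satisfies $K(0)>0$.

This is assumed throughout. It covers the triangular, Epanechnikov and tricube kernels. We fix $a\in(0,1/2]$ such that $K\ge K(0)/2$ on $B(0,a)$.

**Definition 1.** For $h>0$ and $\lambda\ge0$, the estimator $\hat f_{h,\lambda}(x)$ is the first coordinate of the minimizer of
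$$
\theta\mapsto\sum_{i=1}^nK\Big(\frac{X_i-x}h\Big)\Big(Y_i-\theta^\top v\Big(\frac{X_i-x}h\Big)\Big)^2+\lambda|\theta|^2 .
$$
For $\lambda=0$ this is the ordinary estimator, defined arbitrarily when the minimizer is not unique.

Ridge terms are a familiar way of stabilizing local fits; see Seifert and Gasser (1996).

**2.2. Universal pointwise consistency**

**Assumption B.** For $n$ large, $h_n$ is non-increasing and tends to $0$, $\lambda_n\ge1$ is non-decreasing, and $n^{\delta}\lambda_n/(nh_n^d)$ is non-increasing for some $\delta>0$.

**Theorem 1.** *Let $d\ge1$ and $k\ge0$, and let Assumption B hold. For every law of $(X,Y)$ with $\mathbb EY^2<\infty$ and for almost every $x$,*
$$
\hat f_{h_n,\lambda_n}(x)\to f(x)\quad\text{in probability.}
$$
*If moreover $\sum_n1/(n\lambda_n)<\infty$, then for almost every $x$ the convergence holds almost surely.*

**Example.** Take $h_n=n^{-b}$ with any $0<b<1/d$. Then $\lambda_n=1$ gives convergence in probability, and $\lambda_n=(\log n)^2$ gives almost sure convergence.

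The Nadaraya–Watson estimator converges in probability without a ridge term or a second moment. Already in degree one, both are needed.

**Theorem 2.** *Let $k=1$. In each of the following cases there is a law with $Y=f(X)$ such that, for almost every $x$ and every $M$,*
$$
\limsup_n\mathbb P\{\hat f_{h_n,\lambda_n}(x)>M\}=1 .
$$

*(a) $d=2$, $\lambda_n=0$, and $(h_n)$ is any positive sequence tending to $0$. Here $f$ can be taken bounded and continuous.*

*(b) $d=1$ and Assumption B holds. Here one can have $\mathbb E|Y|^p<\infty$ for every $p<2$.*

**2.3. Minimax rates.** In this subsection $Y=f(X)+\sigma\xi$, where $\sigma>0$ and $\xi$ is standard Gaussian and independent of $X$.

**Definition 2.** Let $s,L>0$ and let $k$ be the largest integer less than $s$. The class $\Sigma$ consists of the functions whose partial derivatives of orders $0,\dots,k$ are bounded by $L$, those of order $k$ being $(s-k)$-Hölder with constant $L$.

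We set
$$
\mathcal R_n(T,x)=\sup_{f\in\Sigma}\big(\mathbb E(T-f(x))^2\big)^{1/2},\qquad \mathcal R_n(x)=\inf_T\mathcal R_n(T,x),
$$
where the infimum is over all estimators, which may depend on $\mu$. Let
$$
\bar h_n(x)=\min\{h>0:\ nh^{2s}\mu(B(x,h))\ge1\},\qquad r_n(x)=\bar h_n(x)^s,\qquad r_n^*=n^{-s/(2s+d)}. \tag{2.1}
$$
The first formula is the balance equation of Gaïffas (2005), written for a general measure. Let $\tilde f_n=\hat f_{H_n,1}$, where the bandwidth $H_n$ of Section 3.3 is computed without knowing $\mu$.

**Theorem 3.** *Let $\gamma>1/2$. There are constants $c,C>0$, not depending on $\mu$, such that for every $\mu$, almost every $x$ and all $n\ge n_0(\mu,x)$,*
$$
c\,r_n(x)\le\mathcal R_n(x)\le\mathcal R_n(\tilde f_n(x),x)\le C\,r_n(x)\log^\gamma\Big(e+\frac{r_n^*}{r_n(x)}\Big). \tag{2.2}
$$
*In particular, both risks are $O(n^{-s/(2s+d)})$ at almost every point. They have exactly this order almost everywhere for the absolutely continuous part of $\mu$, and smaller order almost everywhere for its singular part.*

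**Example.** Suppose that $\log\mu(B(x,h))/\log h\to\alpha(x)$ as $h\to0$, almost everywhere. Then $\mathcal R_n(x)=n^{-s/(2s+\alpha(x))+o(1)}$ almost everywhere, for every $s>0$. No manifold structure is required.

**Theorem 4.** *For every $s>1$ and $d\ge1$ there is a design such that, for almost every $x$,*
$$
\limsup_n\frac{\mathcal R_n(x)}{r_n(x)\sqrt{\log n}}=\infty .
$$

Since $r_n(x)\ge n^{-1/2}$, the bound (2.2) is false for $\gamma=1/2$, whatever the estimator.

## 3. Local Polynomial Estimation

From now on $c$ and $C$ denote positive constants depending only on $d,k,K,\delta,s,L,\sigma,\gamma$.

**3.1. Notation.** Given $x,h$ and $\lambda\ge1$, write $w(y)=K((y-x)/h)$ and $V(y)=v((y-x)/h)$. Then $|V|^2\le D$ wherever $w>0$. Put
$$
\hat A=\sum_{i=1}^nw(X_i)V(X_i)V(X_i)^\top+\lambda I,\qquad A=\mathbb E\hat A,\qquad \|z\|_*=|A^{-1/2}z| .
$$
Let $e_1$ be the first basis vector. For every polynomial $q=\vartheta^\top V$, the normal equations give
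$$
\hat f_{h,\lambda}(x)-q(x)=e_1^\top\hat A^{-1}\Big(\sum_{i=1}^nw(X_i)V(X_i)(Y_i-q(X_i))-\lambda\vartheta\Big). \tag{3.1}
$$

**3.2. The Christoffel function.** For a bounded Borel set $E$, the reciprocal Christoffel function is
$$
\kappa_E(x)=\sup\Big\{p(x)^2:\ p\in\mathcal P_k,\ \int_Ep^2\,d\mu\le1\Big\}\in[0,\infty].
$$
It decreases when $E$ increases. For almost every $x\in E$ it equals $\sum_lp_l(x)^2$, where $(p_l)$ is an orthonormal basis of the image of $\mathcal P_k$ in $L^2(E,\mu)$. Hence
$$
\int_E\kappa_E\,d\mu\le D. \tag{3.2}
$$
Moreover,
$$
\|e_1\|_*^2=\sup_{\theta\neq0}\frac{\theta_1^2}{\theta^\top A\theta}\le\frac Cn\,\kappa_{B(x,ah)}(x). \tag{3.3}
$$
The use of this function together with matrix Chernoff bounds is standard in least squares approximation; see Cohen, Davenport and Leviatan (2013).

**Proposition 1.** *Let $Z=\|A^{1/2}\hat A^{-1}A^{1/2}\|$. For every $u\ge1$,*
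$$
\mathbb P\{Z>2u\}\le D\exp(-u\lambda/(8D)).
$$
*In particular, $\mathbb EZ\le C$.*

**3.3. Choice of the bandwidth.** Take $\lambda=1$, let $N_h$ be the number of $X_i$ in $B(x,h)$, and set
$$
U(h)=(e_1^\top\hat A^{-1}e_1)\,(1+N_hh^{2s}).
$$

**Proposition 2.** *In the model of Section 2.3, for $f\in\Sigma$ and $h\le1$,*
$$
\mathbb E\{(\hat f_{h,1}(x)-f(x))^2\mid X_1,\dots,X_n\}\le C\,U(h).
$$

We let $H_n$ minimize $U$ over $\{1,2^{-1},\dots,2^{-n}\}$. Choosing the window from the observed design is an idea found in Guerre (2000) and Gaïffas (2005).

## 4. Almost Everywhere Bounds

We use the $2^d$ dyadic grids of Appendix A.1. In a given grid, $\mathcal D_j$ denotes the cubes of side $2^{-j}$, and $|Q|$ is the volume of $Q$. Fix $m_0$ with $24\sqrt d\,2^{-m_0}\le a$. Let $\kappa_j(x)=\kappa_{Q'}(x)$, where $Q'\in\mathcal D_{j+m_0}$ contains $x$. By monotonicity and (3.2),
$$
\kappa_{B(x,ah)}(x)\le\kappa_j(x)\ \text{ if }2^{-j}\le24h,\qquad\quad\int_Q\kappa_j\,d\mu\le C\ \text{ for }Q\in\mathcal D_j. \tag{4.1}
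$$

**4.1. Size of the Christoffel function.** Write $\rho(x,h)=\mu(B(x,h))/h^d$.

**Proposition 3.** *Let $\gamma>1/2$. For almost every $x$ and all sufficiently small $h$,*
$$
\kappa_{B(x,ah)}(x)\,\mu(B(x,h))\le C\log^{2\gamma}(e+\rho(x,h)).
$$

The left side can be large only if there is a hole near $x$, and holes force the density $\rho$ to grow.

**4.2. Penalized projections.** Under Assumption B, define $j_t$ and $c_t$, for integers $t\ge t_0$ with $t_0$ large, by
$$
6h_{2^t}<2^{-j_t}\le12h_{2^t},\qquad c_t=\lambda_{2^t}/(2^th_{2^t}^d).
$$
For large $n\le n'\le2n$, Assumption B gives $(\lambda_{n'}/\lambda_n)(h_n/h_{n'})^d\le2$. Therefore $j_{t+1}-j_t\in\{0,1\}$ and $j_t\to\infty$. Also $c_{t+1}\le2^{-\delta}c_t$, and for $2^t\le n<2^{t+1}$,
$$
6h_n<2^{-j_t}\le24h_n,\qquad \lambda_n\asymp\lambda_{2^t},\qquad c_th_n^d\asymp\lambda_n/n. \tag{4.2}
$$

Fix a grid and a cube $Q_0\in\mathcal D_{j_{t_0}}$. In this subsection all cubes lie in $Q_0$. Let $\mathcal V_t$ be the space of functions on $Q_0$ that belong to $\mathcal P_k$ on each cube of $\mathcal D_{j_t}$. For $f\in L^2(\mu)$, let $f_t$ minimize
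$$
J_t(g)=\int_{Q_0}(f-g)^2d\mu+c_t\int_{Q_0}g^2dy
$$
over $\mathcal V_t$. This problem separates over the cubes. For $Q\in\mathcal D_j$ with $j\le j_t$, put
$$
\pi_{t,Q}=c_t\int_Qf_t^2\,dy,\qquad\mathcal E_t(Q)=\int_Q(f-f_t)^2d\mu+\pi_{t,Q}.
$$
Finally, with $t(j)=\min\{t:j_t=j\}$, put for $Q\in\mathcal D_j$
$$
\Gamma_Q=\sum_{m\ge1}2^{-\eta m}\big(\mathcal E_{t(j)}(Q)-\mathcal E_{t(j+m)}(Q)\big).
$$

**Proposition 4.** *(i) The numbers $\mathcal E_t(Q)$ are non-increasing in $t$, and*
$$
\sum_t\sum_{Q\in\mathcal D_{j_t}}\pi_{t,Q}+\sum_j\sum_{Q\in\mathcal D_j}\Gamma_Q\le C\int f^2d\mu .
$$

*(ii) We have $\int_{Q_0}\sup_tf_t^2\,d\mu\le C\int f^2d\mu$, and $f_t\to f$ almost everywhere on $Q_0$.*

For (ii) we adapt the argument of Culiuc and Treil (2019) for the matrix Carleson embedding theorem, whose main idea they attribute to Nazarov. The corresponding maximal inequality without a penalty is in Petermichl, Pott and Reguera (2019).

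The next proposition passes from cubes, which are nested, to kernel windows, which are not.

**Proposition 5.** *Suppose that $B(x,h)\subset Q\in\mathcal D_{j_t}$ and $6h<2^{-j_t}\le24h$. Then for every $p\in\mathcal P_k$,*
$$
\Big(\int(f-f_t)\,p\,w\,d\mu\Big)^2\le C(\Gamma_Q+\pi_{t,Q})\int p^2w\,(d\mu+c_t\,dy).
$$

## 5. Discussion

**5.1. On Theorem 1.** The Cauchy–Schwarz inequality bounds the squared bias of a local fit by a multiple of $\kappa_{B(x,ah)}(x)\,\mu(B(x,h))$ times the mean of $(f-f(x))^2$ over the ball. The mean tends to zero by Besicovitch's theorem, but with no rate. The first factor can be unbounded at almost every point, as Theorem 4 and the proof of Theorem 3 show. So the classical argument does not extend, and Proposition 5 uses the orthogonality of the residuals instead.

**5.2. About Assumptions K and B.** The continuity of $K$ is used in Proposition 5, so Theorem 1 does not cover the rectangular kernel. Assumption B requires $nh_n^d$ to grow at least like a small power of $n$. This is stronger than the condition $nh_n^d\to\infty$ for local averages, and we do not treat the bandwidths in between.

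**5.3. On Theorem 3.** The upper bound only uses $\operatorname{Var}(Y\mid X)\le\sigma^2$. The estimator adapts to the design, but it uses the value of $s$.

## 6. Proofs

### 6.1. Proof of the main upper bounds

*Proof of Theorem 1.* We use the clipping levels $\ell_{t,Q}$ of Lemma 1 below, and write $\pi'_{t,Q}=c_t|Q|\ell_{t,Q}^2$. Let $Q_t(x)$ be the cube of $\mathcal D_{j_t}$ containing $x$.

*Step 1: choice of $x$.* By (4.1), Proposition 4(i) and Lemma 1, the function
$$
\sum_t\sum_{Q\in\mathcal D_{j_t}}(\pi_{t,Q}+\pi'_{t,Q})\,\kappa_{j_t}\mathbf 1_Q+\sum_j\sum_{Q\in\mathcal D_j}\Gamma_Q\,\kappa_j\mathbf 1_Q
$$
is $\mu$-integrable on each $Q_0$. Hence, for almost every $x$ and in each of the $2^d$ grids,
$$
\kappa_{j_t}(x)\big(\pi_{t,Q_t(x)}+\pi'_{t,Q_t(x)}+\Gamma_{Q_t(x)}\big)\to0,\qquad f_t(x)\to f(x). \tag{6.1}
$$
The second limit is Proposition 4(ii).

If $\sum1/(n\lambda_n)<\infty$, then by monotonicity $\sum_t1/\lambda_{2^t}<\infty$ and $\lambda_n/\log n\to\infty$. The same integration then gives, for almost every $x$,
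$$
\sum_t\kappa_{j_t}(x)\,\lambda_{2^t}^{-1}\,\mathbb E\big(Y^2\mathbf 1\{X\in Q_t(x)\}\big)<\infty. \tag{6.2}
$$
Fix such an $x$.

*Step 2: decomposition.* For each $t$ choose a grid in which $Q=Q_t(x)$ contains $B(x,h_{2^t})$. Let $2^t\le n<2^{t+1}$. We drop the indices from $h_n$, $\lambda_n$, $\kappa_{j_t}(x)$, $\ell_{t,Q}$, $\pi_{t,Q}$, $\pi'_{t,Q}$ and $\Gamma_Q$. Let $q=\vartheta^\top V$ be the polynomial equal to $f_t$ on $Q$.

Write $Y_i=Y_i'+Y_i''$, where $Y_i'$ is $Y_i$ clipped to $[-\ell,\ell]$. Let $S'$ and $S''$ be the centered versions of
$$
\sum_{i\le n}w(X_i)V(X_i)(Y_i'-q(X_i))\quad\text{and}\quad\sum_{i\le n}w(X_i)V(X_i)Y_i'',
$$
and let $\mathbf b=n\int wV(f-q)\,d\mu$. By (3.1), (3.3) and (4.1),
$$
|\hat f_{h,\lambda}(x)-f_t(x)|^2\le CZ^2\,\frac\kappa n\,\big(\|\lambda\vartheta\|_*^2+\|\mathbf b\|_*^2+\|S'\|_*^2+\|S''\|_*^2\big). \tag{6.3}
$$

*Step 3: the deterministic terms.* Since $A\succeq\lambda I$, equivalence of norms on $\mathcal P_k$ and (4.2) give
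$$
\|\lambda\vartheta\|_*^2\le\lambda|\vartheta|^2\le C\lambda h^{-d}\int_{B(x,h)}q^2dy\le Cn\pi. \tag{6.4}
$$
For $p=\theta^\top V$, (4.2) gives $\int p^2w\,(d\mu+c_tdy)\le C\,\theta^\top A\theta/n$. By Proposition 5, $(\theta^\top\mathbf b)^2\le Cn(\Gamma+\pi)\,\theta^\top A\theta$ for all $\theta$. That is,
$$
\|\mathbf b\|_*^2\le Cn(\Gamma+\pi). \tag{6.5}
$$

*Step 4: the random terms.* When $w(X_i)>0$ we have $|Y_i'-q(X_i)|\le M:=\ell+\sqrt D|\vartheta|$. By (4.2) and (6.4),
$$
M^2\le\lambda M^2\le Cn(\pi+\pi'). \tag{6.6}
$$
Each coordinate of $A^{-1/2}S'$ is a sum of independent centered variables bounded by $2M\sqrt{D/\lambda}$. Its variance is at most $M^2$, because $n\,\mathbb E(w^2VV^\top)\preceq A$. Using Bernstein's inequality for the second bound, we get
$$
\mathbb E\|S'\|_*^2\le DM^2,\qquad\mathbb P\{\|S'\|_*^2>D\lambda M^2\}\le2De^{-c\lambda}. \tag{6.7}
$$
Next, let $T_t=\sum_{i\le2^{t+1}}(|Y_i|-\ell)_+\mathbf 1\{X_i\in Q\}$. Lemma 1 gives $\mathbb ET_t=2^{t+1}c_t|Q|\ell\le C\lambda\ell$. Therefore
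$$
\|S''\|_*\le\sqrt{D/\lambda}\,(T_t+\mathbb ET_t),\qquad(\mathbb ET_t)^2/\lambda\le Cn\pi'. \tag{6.8}
$$

*Step 5: conclusion.* By Proposition 1, (6.4)–(6.8) and Markov's inequality, the right side of (6.3) is $O_{\mathbb P}(\kappa(\pi+\pi'+\Gamma))$. Together with (6.1), this proves convergence in probability.

Suppose now that $\sum1/(n\lambda_n)<\infty$. Since $\lambda_n/\log n\to\infty$, Proposition 1, (6.7) and the Borel–Cantelli lemma show that, almost surely, $Z\le2$ and $\|S'\|_*^2\le D\lambda M^2$ for all large $n$.

Also $\operatorname{Var}T_t\le2^{t+1}\mathbb E(Y^2\mathbf 1\{X\in Q\})$. By (6.2), the series
$$
\sum_t\frac{\kappa_{j_t}(x)}{2^t\lambda_{2^t}}(T_t-\mathbb ET_t)^2
$$
has finite mean, so its terms tend to zero almost surely. With (6.8) and (6.1), this gives $\kappa\|S''\|_*^2/n\to0$ almost surely. Hence (6.3) tends to zero almost surely. ∎

*Proof of Theorem 3.* The first inequality in (2.2) is proved in Section 6.4, and the second is trivial. Fix $x$ at which Proposition 3 holds and $\rho(x,h)$ has a limit in $(0,\infty]$ (Appendix A.2). Then $\bar h=\bar h_n(x)$ tends to $0$, and $\bar h\ge n^{-1/(2s)}$. So for large $n$ the set $\{1,\dots,2^{-n}\}$ contains an $h$ with $\bar h\le h<2\bar h$. Write $B=B(x,h)$ and $\kappa=\kappa_{B(x,ah)}(x)$.

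By Proposition 1 and (3.3), $\mathbb E(e_1^\top\hat A^{-1}e_1)\le C\kappa/n$. Deleting an observation increases $\hat A^{-1}$. Write $N_h$ as a sum of indicators and delete the $i$th observation in the $i$th term. This gives
$$
\mathbb E(N_h\,e_1^\top\hat A^{-1}e_1)\le n\mu(B)\,C\kappa/(n-1).
$$
The bandwidth $H_n$ depends on the design only, and $nh^{2s}\mu(B)\ge1$. Propositions 2 and 3 therefore yield
$$
\mathcal R_n(\tilde f_n(x),x)^2\le C\,\mathbb EU(h)\le C\kappa\,\mu(B)\,h^{2s}\le C\,r_n(x)^2\log^{2\gamma}(e+\rho(x,h)). \tag{6.9}
$$

It remains to bound $\rho(x,h)$. Constant polynomials show that $\kappa\ge1/\mu(B(x,h/2))$. So Proposition 3 gives
$$
\rho(x,h)\le C\rho(x,h/2)\log^{2\gamma}(e+\rho(x,h)),
$$
and hence $e+\rho(x,h)\le C(e+\rho(x,h/2))^2$. Since $\bar h/2\le h/2<\bar h$,
$$
\rho(x,h/2)<\frac1{n(h/2)^{2s+d}}\le C\Big(\frac{r_n^*}{r_n(x)}\Big)^{(2s+d)/s}.
$$
Inserting these bounds in (6.9) proves (2.2).

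Finally, (2.1) implies
$$
2^{-2s-d}\rho(x,\bar h/2)\le(r_n^*/r_n(x))^{(2s+d)/s}\le\rho(x,\bar h).
$$
Thus $r_n(x)\asymp r_n^*$ when the limit of $\rho(x,h)$ is finite, and $r_n^*/r_n(x)\to\infty$ when it is infinite. The last assertions follow from Appendix A.2, since $u^{-1}\log^\gamma(e+u)\to0$ as $u\to\infty$. ∎

### 6.2. Proof of the propositions

*Proof of Proposition 1.* Put $\hat A_u=\hat A+(u-1)\lambda I$ and $A_u=\mathbb E\hat A_u\succeq u\lambda I$. The matrix $A_u^{-1/2}\hat A_uA_u^{-1/2}$ has mean $I$. After cutting its deterministic part into small equal pieces, it is a sum of independent positive semidefinite matrices of norm at most $D/(u\lambda)$. By Appendix A.3, $\hat A_u\succeq A_u/2$ outside an event of the stated probability. In that case $\hat A\succeq\hat A_u/u\succeq A/(2u)$. ∎

*Proof of Proposition 2.* Apply (3.1) with $q$ the Taylor polynomial of $f$ at $x$. Then $|\vartheta|\le C$, and $|f-q|\le Ch^s$ on $B(x,h)$. Put $\hat\kappa=e_1^\top\hat A^{-1}e_1$. We have
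$$
\sum_iw(X_i)\big(e_1^\top\hat A^{-1}V(X_i)\big)^2\le\hat\kappa,\qquad(e_1^\top\hat A^{-1}\vartheta)^2\le\hat\kappa|\vartheta|^2 .
$$
So the conditional variance is at most $\sigma^2\hat\kappa$. By the Cauchy–Schwarz inequality, the squared conditional bias is at most $C\hat\kappa(N_hh^{2s}+1)$. ∎

*Proof of Proposition 3.* On the unit cube, $\sup|\nabla p|\le C\sup|p|$ for $p\in\mathcal P_k$. Hence there is $m_1=m_1(d,k)$ with the following property. For every $p\in\mathcal P_k$ and every dyadic cube $Q'$, some subcube $m_1$ generations below $Q'$ satisfies $|p|\ge\frac12\sup_{Q'}|p|$ throughout. Put $m=m_0+m_1$.

Fix a grid and work with the cubes of positive mass inside a fixed cube $Q_0$. Write $\rho_Q=\mu(Q)/|Q|$. Call $Q\in\mathcal D_j$ *porous* if it has a subcube $Q''\in\mathcal D_{j+m}$ with $\rho_{Q''}\le\rho_Q/4$. If $Q$ is not porous, the choice of $m_1$ gives
$$
\kappa_j(x)\,\mu(Q)\le16\cdot2^{md}\qquad\text{for all }x\in Q. \tag{6.10}
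$$

For $i\in\mathbb Z$, let $\mathcal S_i$ be the family of porous cubes with $2^i\le\rho_Q<2^{i+1}$. We count them as one counts the downcrossings of a martingale. Set
$$
\Phi_j=\sum_{Q\in\mathcal D_j,\ Q\subset Q_0}\min(\mu(Q),2^i|Q|)\le\mu(Q_0).
$$
Each term is at least the sum of the terms of its subcubes in $\mathcal D_{j+m}$. For $Q\in\mathcal S_i$ the excess is at least $2^{i-1}2^{-md}|Q|\ge2^{-md}\mu(Q)/4$. Hence
$$
\sum_{Q\in\mathcal S_i}\mu(Q)\le4\cdot2^{md}\sum_j(\Phi_j-\Phi_{j+m})\le4m2^{md}\mu(Q_0). \tag{6.11}
$$

For $Q\in\mathcal S_i\cap\mathcal D_j$, Markov's inequality and (4.1) give
$$
\mu\{x\in Q:\ \kappa_j(x)\mu(Q)>(1+i_+)^{2\gamma}\}\le C\mu(Q)(1+i_+)^{-2\gamma}.
$$
By (6.11) and $2\gamma>1$, these measures are summable over all $Q\in\mathcal S_i$ with $i\ge-i_0$, for each $i_0$. Apply the Borel–Cantelli lemma and (6.10). For almost every $x$ and every $i_0$, all but finitely many cubes $Q\ni x$ with $\rho_Q\ge2^{-i_0}$ satisfy
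$$
\kappa_j(x)\,\mu(Q)\le C\log^{2\gamma}(e+\rho_Q), \tag{6.12}
$$
where $j$ is the generation of $Q$.

Take such an $x$, for all the grids, with $\liminf_{h\to0}\rho(x,h)>0$. Choose $Q\supset B(x,h)$ of side $2^{-j}\in(6h,12h]$. Then $\rho_Q\ge12^{-d}\rho(x,h)$, so (6.12) applies when $h$ is small. With $u=\mu(Q)/\mu(B(x,h))\ge1$ we have $\rho_Q\le u\rho(x,h)$. By (4.1),
$$
\kappa_{B(x,ah)}(x)\,\mu(B(x,h))\le C\,\frac{(1+\log u)^{2\gamma}}u\,\log^{2\gamma}(e+\rho(x,h)),
$$
and the fraction is bounded for $u\ge1$. ∎

*Proof of Proposition 4.* (i) For $t'\ge t$ we have $\mathcal V_t\subset\mathcal V_{t'}$. Expanding the quadratic criterion at its minimizer $f_{t'}$ gives
$$
\mathcal E_t(Q)-\mathcal E_{t'}(Q)=\int_Q(f_t-f_{t'})^2(d\mu+c_{t'}dy)+(c_t-c_{t'})\int_Qf_t^2dy. \tag{6.13}
$$
This proves monotonicity. Comparison with $g=0$ gives $\mathcal E_{t_0}(Q_0)\le\int f^2d\mu$. By (6.13),
$$
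(1-2^{-\delta})\sum_{Q\in\mathcal D_{j_t}}\pi_{t,Q}\le\mathcal E_t(Q_0)-\mathcal E_{t+1}(Q_0),
$$
and the right side telescopes. Telescoping also bounds the sum of all the $\Gamma_Q$ by $\sum_mm2^{-\eta m}\mathcal E_{t_0}(Q_0)$.

(ii) Fix $T$. Partition $Q_0$ into Borel sets $E_{t_0},\dots,E_T$ such that $\max_{t'\le T}|f_{t'}|=|f_t|$ on $E_t$. Put $F_t=E_t\cup\dots\cup E_T$ and $F_{T+1}=\emptyset$. For $u\ge0$, let $f_t^u$ minimize $J_t(g)+u\int_{F_t}g^2d\mu$ over $\mathcal V_t$, and let $\mathcal E_t^u$ be the minimum. Using $f_t^u$ as a competitor at time $t+1$, we get
$$
\mathcal E_t^u\ge\mathcal E_{t+1}^u+u\int_{E_t}(f_t^u)^2d\mu,\qquad\text{so}\qquad u\sum_t\int_{E_t}(f_t^u)^2d\mu\le\int f^2d\mu. \tag{6.14}
$$

We now extrapolate to $u=0$. On $Q\in\mathcal D_{j_t}$ we have $f_t^u(x)=v(x)^\top(W+uW')^{-1}\int_Qfv\,d\mu$, where
$$
W=\int_Qvv^\top(d\mu+c_tdy)\succ0,\qquad0\preceq W'=\int_{Q\cap F_t}vv^\top d\mu\preceq W.
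$$
The ratio $\chi(u)=\det(W+uW')/\det W$ lies in $[1,(1+u)^D]$. By Cramer's rule, $\chi(u)f_t^u(x)$ is a polynomial in $u$ of degree less than $D$. Its $D$th finite difference vanishes, so
$$
f_t(x)=\sum_{u=1}^D(-1)^{u-1}\binom Du\chi(u)f_t^u(x).
$$
Thus $f_t^2\le C\sum_{u=1}^D(f_t^u)^2$. The maximal inequality follows from (6.14) as $T\to\infty$.

If $g$ is a finite combination of indicators of dyadic subcubes of $Q_0$, then $g\in\mathcal V_t$ for large $t$. Its penalized projections then satisfy $\int(g-g_t)^2d\mu\le c_t\int g^2dy$. This is summable, so $g_t\to g$ almost everywhere. By linearity,
$$
\limsup_t|f_t-f|\le\sup_t|(f-g)_t|+|f-g|\quad\text{almost everywhere.}
$$
Such functions $g$ are dense in $L^2(Q_0,\mu)$, so the maximal inequality finishes the proof. ∎

*Proof of Proposition 5.* Let $j=j_t$. On each cube of $\mathcal D_{j+m}$, let $w_m$ equal the infimum of $w$ over that cube. Then $w_0=0$, since a cube of side greater than $6h$ is not contained in $B(x,h)$. Also $w_m$ increases to $w$. By Assumption K, the increments $\Delta_m=w_m-w_{m-1}$ satisfy
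$$
0\le\Delta_m\le C2^{-\eta m}\mathbf 1_Q,\qquad\sum_{m\ge1}\Delta_m=w .
$$
Put $t_m=t(j+m)>t$. Since $p\Delta_m\in\mathcal V_{t_m}$, the normal equations for $f_{t_m}$ read
$$
\int(f-f_{t_m})\,p\Delta_m\,d\mu=c_{t_m}\int f_{t_m}\,p\Delta_m\,dy .
$$
Therefore
$$
\int(f-f_t)pw\,d\mu=\sum_{m\ge1}\Big(\int(f_{t_m}-f_t)\,p\Delta_m\,d\mu+c_{t_m}\int f_{t_m}\,p\Delta_m\,dy\Big).
$$
By the Cauchy–Schwarz inequality and $c_{t_m}\le c_t$, the square of this sum is at most $\int p^2w\,(d\mu+c_tdy)$ times
$$
C\sum_{m\ge1}2^{-\eta m}\Big(\int_Q(f_{t_m}-f_t)^2d\mu+c_{t_m}\int_Qf_{t_m}^2dy\Big).
$$
Use $f_{t_m}^2\le2(f_{t_m}-f_t)^2+2f_t^2$ and (6.13). The bracket is then at most $2(\mathcal E_t(Q)-\mathcal E_{t_m}(Q))+2\pi_{t,Q}$. Since $\mathcal E_t(Q)\le\mathcal E_{t(j)}(Q)$, the result follows. ∎

### 6.3. A lemma for unbounded responses

**Lemma 1.** *In the setting of Section 4.2, suppose that $\mathbb EY^2<\infty$. There are numbers $\ell_{t,Q}\ge0$, for $Q\in\mathcal D_{j_t}$, such that*
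$$
\mathbb E\big((|Y|-\ell_{t,Q})_+\mathbf 1\{X\in Q\}\big)=c_t|Q|\ell_{t,Q},\qquad\sum_t\sum_{Q\in\mathcal D_{j_t}}c_t|Q|\ell_{t,Q}^2\le C\,\mathbb EY^2 .
$$

*Proof.* Let $\ell_{t,Q}$ minimize
$$
\ell\mapsto\mathbb E\big((|Y|-\ell)_+^2\mathbf 1\{X\in Q\}\big)+c_t|Q|\ell^2 .
$$
This function is strictly convex and differentiable, with non-positive derivative at $0$. So $\ell_{t,Q}\ge0$, and the identity is the first order condition.

Let $\mathcal M_t\le\mathbb EY^2$ be the sum of the minima over $Q\in\mathcal D_{j_t}$. At time $t+1$, use $\ell_{t,Q}$ as a competitor in every subcube of $Q$. This gives
$$
\mathcal M_t-\mathcal M_{t+1}\ge(1-2^{-\delta})\sum_Qc_t|Q|\ell_{t,Q}^2 .
$$
Summing over $t$ completes the proof. ∎

### 6.4. Proof of the lower bounds

**Lemma 2.** *If $G\in\Sigma$ and $n\int G^2d\mu\le\sigma^2$, then $\mathcal R_n(x)\ge|G(x)|/4$.*

*Proof.* This is Le Cam's two-point argument. The laws of the sample under $0$ and $G$ have Kullback–Leibler divergence at most $1/2$, hence total variation distance at most $1/2$. Under one of them, any estimator errs by at least $|G(x)|/2$ with probability at least $1/4$. ∎

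*Lower bound in Theorem 3.* Let $\phi$ be smooth and supported in $B(0,1)$, with $\phi(0)=1$. Put $h=\bar h_n(x)/2$, which is at most $1$ for large $n$, and let $G(y)=ch^s\phi((y-x)/h)$. Since $nh^{2s}\mu(B(x,h))<1$, Lemma 2 applies when $c$ is small. ∎

*Proof of Theorem 4.* For $g\ge16$ let
$$
b_g=(g!)^{-2-1/(s-1)},\qquad p_g=1/(g\log g\,\log\log g).
$$
Let $\mu$ be the law of $\sum_{g\ge16}\epsilon_gb_g$, placed on the first coordinate axis, where the digits $\epsilon_g$ are independent Bernoulli variables with means $p_g$. Note that $\sum_{l>g}b_l\le2b_{g+1}$ and $g^{-2}\le p_g\le1/2$. Since $\sum p_g=\infty$, almost every $x$ has $\epsilon_g=1$ infinitely often. Fix such an $x$ and such a $g>16$.

Let $u$ be the point $\sum_{l<g}\epsilon_lb_l$. Let $\omega$ be the mass of the cylinder of points whose digits before $g$ agree with those of $x$. This cylinder lies in $[u,u+2b_g]$. The rest of the support is at distance at least $b_{g-1}/2$ from $u$. Also $\log(1/\omega)\le\sum_{l<g}\log(1/p_l)=O(g\log g)$. For $n=\lceil1/(\omega b_g^{2s})\rceil$ we thus have
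$$
r_n(x)\le(2b_g)^s,\qquad\log n=O(g\log g).
$$

Let $\phi$ be smooth and supported in $B(0,1/4)$, with $\phi(y)=y_1$ on $B(0,1/8)$. Set
$$
G(y)=c\,p_g^{-1/2}\,b_g^{s-1}b_{g-1}\,\phi\big((y-u)/b_{g-1}\big).
$$
Since $(b_g/b_{g-1})^{s-1}\le1/g\le p_g^{1/2}$, the factor in front of $\phi$ is at most $c\,b_{g-1}^s$. Hence $G\in\Sigma$ for small $c$.

On the cylinder $G(y)=c\,p_g^{-1/2}b_g^{s-1}|y-u|$, and $G$ vanishes on the rest of the support. Distinguishing the two values of the $g$th digit, we obtain
$$
n\int G^2d\mu\le nc^2p_g^{-1}b_g^{2s-2}\,\omega\,(4b_{g+1}^2+4p_gb_g^2)\le16c^2 .
$$
Also $G(x)\ge c\,p_g^{-1/2}b_g^s$. For small $c$, Lemma 2 shows that $\mathcal R_n(x)/(r_n(x)\sqrt{\log n})$ is at least a constant times $\sqrt{\log\log g}$. Both this quantity and $n$ tend to infinity with $g$. ∎

### 6.5. Construction of the counterexamples

A *finite law* is a law of $(X,Y)$ with finitely many atoms, whose $X$-coordinates are distinct. We call these coordinates the locations. A point $x$ is *$g$-bad* for a law if there is $n\ge g$ such that, with probability greater than $1-1/g$, the matrix $\hat A$ is invertible and $\hat f_{h_n,\lambda_n}(x)>g$.

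For a finite law this property is stable. There is $\varepsilon>0$ such that it persists when $x$ is moved by at most $\varepsilon$ and $(X,Y)$ is replaced by any $(X',Y')$ with $|X'-X|\le\varepsilon$ and $\mathbb E|Y'-Y|\le\varepsilon$. Indeed, the original sample takes finitely many values, and the condition on the point and the sample is open because $K$ is continuous. Markov's inequality then controls the $n$ perturbed responses.

**Lemma 3.** *Let $(x_0,y_0)$ be an atom of mass $\omega$, with no other location in $B(x_0,2\varepsilon)$. Let $g\ge1$ and $1\le p<2$. In both cases of Theorem 2, the atom can be split into finitely many atoms located in $B(x_0,\varepsilon)$ such that:*

- *locations of total mass at least $\omega/4$ are $g$-bad, with windows inside $B(x_0,2\varepsilon)$;*
- *in case (a), all new responses are within $\varepsilon$ of $y_0$;*
- *in case (b), the mean of $|Y-y_0|^p$ over the new atoms is at most $\varepsilon^p$.*

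*Proof.* We may take $x_0=0$.

*Case (a).* Choose an integer $J\ge4$ with $y_0+\varepsilon(\sqrt J-1)/2>g$, and $\Lambda$ with $e^{-\Lambda}<1/(3g)$. We shall choose parameters in the order
$$
n_1,\ \alpha_1,\ n_2,\ \alpha_2,\ \dots,\ n_J,\ \alpha_J,\ \tau .
$$
Each $n_i\ge g$ is taken large, and each $\alpha_i$ and $\tau$ small and positive, given the earlier ones. Put $\beta_i=ah_{n_i}/2$ and $\omega'=\omega-\sum_i\Lambda/n_i$, so that $\omega'\ge\omega/2$ when the $n_i$ are large. The new atoms, with $1\le i\le J$, are as follows.

| location | response | mass |
|---|---|---|
| $u_\pm=(\pm\tau,0)$ | $y_0\pm\varepsilon$ | $\omega'/4$ each |
| $x_i=(0,\alpha_i)$ | $y_0$ | $\omega'/(2J)$ |
| $z_i=(-\sqrt J\,\tau\beta_i/\alpha_i,\ \beta_i)$ | $y_0$ | $\Lambda/n_i$ |

We show that each $x_i$ is $g$-bad at sample size $n_i$. Require $\alpha_i<\beta_i$ and $h_{n_i}<\varepsilon$, and also $h_{n_i}<\alpha_{i-1}/2$ when $i>1$. Then the window at $x_i$ excludes $x_l$ and $z_l$ for $l<i$. For a small $\zeta>0$, consider the event that:

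1. $z_i$ is observed;
2. no $z_l$ with $l>i$ is observed;
3. the counts at $u_\pm$ and at all the $x_l$ are within factors $1\pm\zeta$ of their means.

Each condition fails with probability less than $1/(3g)$. For the first, this is the choice of $\Lambda$. For the second, take the later $n_l$ large. For the third, take $n_i$ large.

On this event, express the fit in the following basis of affine functions of $y\in\mathbb R^2$:
$$
1,\qquad\varphi(y)=y_1/\tau+\sqrt J\,y_2/\alpha_i,\qquad y_2/\beta_i .
$$
The vectors of values at $u_\pm$ and $z_i$ are $(1,\pm1,0)$ and $(1,0,1)$. As $\alpha_i/\beta_i\to0$ and $\alpha_l/\alpha_i\to0$ for $l>i$, the vector at $x_i$ tends to $(1,\sqrt J,0)$, and those at the later $x_l$ tend to $(1,0,0)$. If also $\tau/\alpha_i\to0$, the kernel weight of $z_i$ tends to $K(0,a/2)>0$, and the other weights tend to $K(0)$.

The limiting least squares problem is non-degenerate, and its third coefficient only serves to fit $z_i$. What remains is a simple linear regression on $\varphi$. Suppose first that the counts are proportional to the masses, so that the weights are $1/4$ at $u_\pm$ and $1/(2J)$ at $x_l$, $l\ge i$. The total weight lies in $[1/2,1]$, and the weighted sums are
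$$
\sum\varphi=\frac1{2\sqrt J},\qquad\sum\varphi^2=1,\qquad\sum(Y-y_0)=0,\qquad\sum\varphi\,(Y-y_0)=\frac\varepsilon2 .
$$
The slope is therefore at least $\varepsilon/2$, and the mean of $\varphi$ is at most $1$. The fitted value at $x_i$ is at least $y_0+\varepsilon(\sqrt J-1)/2>g$.

This strict inequality survives factors $1\pm\zeta$ in the counts, for some $\zeta$ depending only on $J,\varepsilon,y_0,g$. Once $n_i$ is fixed there are finitely many possible counts. By continuity, the actual fit is then non-degenerate and exceeds $g$, provided $\alpha_i$, the later $\alpha_l$ and $\tau$ are successively small enough. The points $x_i$ have total mass $\omega'/2\ge\omega/4$.

*Case (b).* For large $\Lambda$ and $n$, put $\tau=ah_n/\Lambda$. Place mass $\omega(1-\Lambda^{-2})/2$ at each of $0$ and $\tau$, with response $y_0$. Place mass $\omega\Lambda^{-2}$ at $\Lambda\tau$, with response $y_0+\Lambda\log\Lambda$. The mean of $|Y-y_0|^p$ is $\Lambda^{p-2}\log^p\Lambda$, which tends to $0$ as $\Lambda\to\infty$.

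Seen from $x=\tau$ and divided by $h_n$, the three locations do not depend on $n$. Also $\lambda_n/n\to0$. So, as $n\to\infty$, the estimator at $\tau$ converges in probability to the fitted value of the weighted least squares line through the three atoms.

Measure locations in units of $\tau$, put $\beta=K(a)/K(0)>0$, and let $\Lambda\to\infty$. The normalized weights are asymptotic to $1/2$, $1/2$ and $\beta\Lambda^{-2}$. The mean location tends to $1/2$ and its variance to $1/4+\beta$. The mean response tends to $y_0$, and the covariance is asymptotic to $\beta\log\Lambda$. The fitted value at $\tau$ therefore tends to $+\infty$. It suffices to choose $\Lambda$ large and then $n$ large. ∎

*Proof of Theorem 2.* Start from the point mass at $(0,0)$. At stage $g\ge1$, split every atom by Lemma 3 with $p=2-1/g$ and $\varepsilon=\varepsilon_g$. Take $\varepsilon_1=1$. For $g\ge2$, choose $\varepsilon_g\le\varepsilon_{g-1}/2$ so small that the current locations are more than $10\varepsilon_g$ apart, and that all $(g-1)$-bad locations are stable under perturbations of size $2\varepsilon_g$.

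Following a random line of descent gives a Markov chain $(X^g,Y^g)$ with $|X^g-X^{g-1}|\le\varepsilon_g$. The increment $Y^g-Y^{g-1}$ has norm at most $\varepsilon_g$, in $L^\infty$ in case (a) and in $L^{2-1/g}$ in case (b). Let $(X,Y)$ be the limit.

Since $|X-X^{g-1}|\le2\varepsilon_g$, the variable $X$ determines the whole chain, and so $Y=f(X)$. In case (a), $f$ is a uniform limit of locally constant functions on the compact support of $X$. It therefore extends to a bounded continuous function. In case (b), $Y\in L^p$ for every $p<2$.

Given the past, $X^g$ is $g$-bad with probability at least $1/4$. Hence this happens infinitely often, almost surely. For each such $g$, stability shows that the value of $X$ is $g$-bad for the limit law. This proves the theorem. ∎

## Appendix A. Some Facts on Grids, Measures and Random Matrices

**A.1. Shifted dyadic grids.** For $\nu\in\{0,1/3\}^d$, the families
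$$
\mathcal D_j=\{2^{-j}([0,1)^d+z+(-1)^j\nu):\ z\in\mathbb Z^d\}
$$
are nested partitions of $\mathbb R^d$. If $2^{-j}>6h$, every ball of radius $h$ lies in a cube of $\mathcal D_j$ for some $\nu$. Indeed, in each coordinate the endpoints of the two grids are at least $2^{-j}/3>2h$ apart. This is the classical one-third trick.

**A.2. Densities.** For $\mu$-almost every $x$, the ratio $\mu(B(x,h))/h^d$ has a limit in $(0,\infty]$ as $h\to0$. The limit is finite almost everywhere for the absolutely continuous part of $\mu$, and infinite almost everywhere for the singular part. See Mattila (1995), Chapter 2.

**A.3. The matrix Chernoff inequality.** Let $M_1,\dots,M_N$ be independent positive semidefinite $D\times D$ matrices with $\|M_i\|\le R$ and $\sum_i\mathbb EM_i=I$. Then
$$
\mathbb P\Big\{\lambda_{\min}\Big(\sum_iM_i\Big)\le\frac12\Big\}\le De^{-1/(8R)}.
$$
See Tropp (2012), Theorem 1.1.
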